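\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\rig}[1]{\overline{\mathbf{#1}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ket}{\lvert 0\rangle}
\newcommand{\bra}{\langle 0\rvert}
\newcommand{\ax}[1]{\textup{\textsf{(#1)}}}

\title{One rig for every radix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
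\maketitle

\begin{abstract}
Heunen, Kaarsgaard and Lemonnier proved that adjoining control to a circuit theory, subject to eight equations, yields the circuit part of its free semisimple rig completion. Their theorem concerns two-valued wires and circuits whose width never changes.

We prove it for $d$-valued wires, for every $d\ge2$, and with an independent set of equations: seven for $d\ge3$, and six of the original eight for $d=2$. We then let the width vary. In that generality the theorem is false, and no choice of equations repairs it. With ancillas and three more equations, however, it holds for every circuit theory, provided the rig completion is given a zero object. In fact, props with control and ancillas form a category equivalent to that of semisimple bipermutative categories with a zero object.

As applications we obtain complete equational theories for $d$-valued circuits computing permutations, partial injections, and partial functions.
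\end{abstract}

\section{Introduction}

A controlled gate runs a circuit on some wires when another wire holds a prescribed value. As a matrix it is a direct sum, so it is naturally described in a rig category, which has a sum $\oplus$ next to the product $\otimes$. Heunen, Kaarsgaard and Lemonnier~\cite{hkl} showed that this description is exact. Take a prop $\cat P$ consisting of endomorphisms, with a chosen NOT gate, and adjoin positive and negative control subject to eight equations. The result is the full subcategory on the powers of two of the free semisimple rig category on $\cat P$.

That theorem has three limitations, each of which appears as a question at the end of~\cite{hkl}.
\begin{enumerate}[(i)]
\item Wires carry two values, which excludes qudits and many-valued logic.
\item The eight equations are not shown to be independent.
\item The number of wires is constant, which excludes ancillas, discarding, and gates such as AND.
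\end{enumerate}

\begin{figure}
\fbox{\begin{minipage}{0.97\textwidth}
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{llll}
\ax a & \text{composition} & C^a(gf)=C^a(g)\,C^a(f)\\
\ax d & \text{colour change} & (\pi+\id_n)\,C^a(f)=C^{\pi(a)}(f)\,(\pi+\id_n)\\
\ax e & \text{complementarity} & C^0(f)\,C^1(f)\cdots C^{d-1}(f)=\id_1+f\\
\ax f & \text{commutativity} & C^a(f)\text{ commutes with }C^b(g) & (a\ne b)\\
\ax g & \text{swap} & \prod_{a<b}C^b(\tau_{ab})\,\sigma\,C^b(\tau_{ab})\,\sigma\,C^b(\tau_{ab})=\sigma\\
\ax h & \text{swap coherence} & C^1(C^1(f))\text{ commutes with }\sigma+\id_n\\
\ax i & \text{bystander} & C^a(f)\text{ commutes with }(\sigma\,C^b(\pi)\,\sigma)+\id_{n-1} & (\pi(a)=a,\ n\ge1)\\[1ex]
\hline
\ax j & \text{cancellation} & \bra\circ\ket=\id_0\\
\ax k & \text{allocation} & C^a(f)\,(\ket+\id_n)=\ket+\id_n & (a\neq0)\\
\ax l & \text{release} & (\bra+\id_n)\,C^a(f)=\bra+\id_n & (a\neq0)
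\end{array}
\]
\end{minipage}}
\caption{The control equations (top) and the ancilla equations (bottom). Here $f,g\colon n\to n$ are circuits, $a,b$ are values, $\pi$ is a permutation of the values, $\tau_{ab}$ is a transposition, and $\sigma$ swaps two wires. The product in \ax g is in lexicographic order. Labels up to \ax h match those of~\cite{hkl}.}
\label{fig:eqs}
\end{figure}

We remove all three, using the equations of Figure~\ref{fig:eqs}.
\begin{enumerate}[(i)]
\item For every radix $d\ge2$ and every base prop of endomorphisms, the seven control equations present the part of the free rig completion on the powers of $d$ (Theorem~\ref{th:main}). More generally, every prop of endomorphisms that satisfies them, free or not, is such a part of a rig category (Theorem~\ref{th:rep}). Equation \ax i is invisible for bits. It says that a control on the value $a$ does not notice a conditional shuffle of the other values.

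\item For $d\geq3$ the seven equations are independent. The eight equations of~\cite{hkl} are not: their identity law \ax b and strength law \ax c are derivable. The other six form the unique minimal complete subset (Theorem~\ref{th:indep}).

\item For arbitrary props, no set of equations is sound and complete for the rig completion, even if control is generalised to a case distinction between arbitrary parallel circuits (Theorem~\ref{th:nogo}). Ancillas remove this obstruction. For \emph{every} base prop, the ten equations present the part on the powers of $d$ of the free rig completion with a zero object. This comes from an equivalence of categories between the models of the ten equations and semisimple bipermutative categories with a zero object (Theorem~\ref{th:equiv}).
\end{enumerate}

After~\cite{hkl}, the nearest work is that of Delorme and Perdrix~\cite{dp,dp2} and of Blake~\cite{blake}. The former axiomatise control functors in any dimension and formulate \ax e and \ax f for families of them. Their notion of points of a control functor is a precursor of \ax k and \ax l. They note in~\cite{dp2} that the connection with rig categories has been confined to the binary case. Blake gives a complete theory of unitary qudit circuits in their framework. It uses $d$-ary Gray codes, a decomposition of the swap into controlled gates, and commutation rules for particular gates with disjoint supports, to which \ax g and \ax i should be compared. That theorem is about one gate set and its unitary semantics, whereas ours is about an arbitrary base theory.

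Complete theories with ancillas are likewise known for particular gate sets, such as Toffoli circuits~\cite{tof,fxl} and qubit circuits~\cite{cdpv,dp}. The idea of passing between direct sums and circuits along a Gray code is taken from~\cite{chmpv,hkl}.

Section~\ref{sec:background} fixes conventions. Section~\ref{sec:control} shows that the control equations allow a circuit to be placed on any set of basis values of the right size, and Section~\ref{sec:rig} builds a rig category out of these placements. Independence is proved in Section~\ref{sec:indep}, and varying width is treated in Section~\ref{sec:width}. Sections~\ref{sec:apps} and~\ref{sec:conclusion} contain applications and open questions.

\section{Background}
\label{sec:background}

Fix $d\ge2$. Write $[N]=\{0,\dots,N-1\}$ and $D=[d]$. We identify $D^n$ with $[d^n]$ by base-$d$ expansion, most significant digit first, so that $D^n\subseteq D^{n+1}$ consists of the words beginning with $0$. Juxtaposition of morphisms is composition, from right to left. Finite sets are taken to be hereditarily finite, so no size issues arise.

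\subsection{Props and bipermutative categories}

A \emph{prop} is a strict symmetric monoidal category with monoid of objects $(\mathbb N,+)$. Morphisms of props are strict symmetric monoidal functors fixing the objects. We call a prop \emph{square} if all its morphisms are endomorphisms. In a prop of circuits we write $+$ for the tensor and $\sigma_{m,n}$ for the symmetry, with $\sigma=\sigma_{1,1}$.

A \emph{bipermutative category}~\cite{may,yau} is a rig category whose two monoidal structures, right distributor and annihilators are strict. Following~\cite{hkl}, it is \emph{semisimple} if its objects are the natural numbers under addition and multiplication. We abbreviate `semisimple bipermutative category' to \emph{rig prop}. The initial rig prop is the category $\cat{Perm}$ of permutations~\cite{yau,chkrs}. For a rig prop $\cat R$, let $\cat R_d$ be the prop with $\cat R_d(m,n)=\cat R(d^m,d^n)$ and tensor $\otimes$.

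\subsection{Kronecker products}

In a prop $(\cat R,\oplus)$ we may use finite sets as objects, by choosing enumerations. Then $\oplus$ is disjoint union, and bijections act as morphisms. For a finite set $V$ and $f\colon X\to Y$, write $V\times f\colon V\times X\to V\times Y$ and $f\times V\colon X\times V\to Y\times V$ for the direct sums of copies of $f$ indexed by $V$. Say that $f\colon X\to Y$ and $g\colon X'\to Y'$ \emph{interchange} if
\begin{equation}\label{eq:inter}
(f\times Y')\,(X\times g)=(Y\times g)\,(f\times X').
\end{equation}
The next lemma is essentially in~\cite[Section~4]{hkl} and~\cite{chkrs}.

\begin{lemma}\label{lem:kron}
Let $(\cat R,\oplus)$ be generated as a prop by a set $G$ of morphisms. It underlies a rig prop if and only if all pairs of members of $G$ interchange. In that case $f\otimes g$ is given by~\eqref{eq:inter}. Strict bipermutative functors between rig props are the same as morphisms of the underlying props.
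\end{lemma}
\begin{proof}
In a rig prop, right distributivity gives $\id_V\otimes f=V\times f$. The multiplicative symmetry is the bijection $X\times Y\to Y\times X$, as $\cat{Perm}$ is initial. So both sides of~\eqref{eq:inter} equal $f\otimes g$. This gives necessity and the last two claims.

In any prop, $V\times-$ and $-\times V$ are functors, natural with respect to bijections of $V$. Up to canonical bijections they agree with each other and preserve sums in both arguments. Hence interchange is a symmetric relation, and the morphisms that interchange with a given one include the bijections and are closed under $\circ$ and $\oplus$. So if the generators interchange, all morphisms do, and~\eqref{eq:inter} defines a bifunctor.

Enumerate products lexicographically. Then $(V\times V')\times f=V\times(V'\times f)$, and similarly with $f$ in the other two positions, so this bifunctor is strictly associative. The unit laws, naturality of the symmetry, right distributivity and annihilation by $0$ follow directly from the definition. The remaining axioms involve only permutations, and hold in $\cat{Perm}$.
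\end{proof}

\subsection{Gray codes}

An \emph{edge} of $D^n$ is a pair of words that differ in exactly one position. A \emph{triangle} consists of three words that agree outside one position. A \emph{rectangle} consists of four words that agree outside two positions, where they range over a set $\{a,a'\}\times\{b,b'\}$.

The reflected Gray code $\Gamma_n$ lists $D^n$ along a path of edges. The list $\Gamma_0$ has only the empty word, and $\Gamma_{n+1}$ runs through the \emph{layers} $0D^n,1D^n,\dots$ in turn, following $\Gamma_n$ alternately forwards and backwards.

\begin{lemma}\label{lem:gray}
Let $S$ be a set of edges of $D^n$ containing those of $\Gamma_n$. Suppose that whenever $S$ contains all sides but one of a triangle or rectangle, it contains the last. Then $S$ contains every edge.
\end{lemma}
\begin{proof}
There is nothing to prove for $n=0$. For $n\geq1$, induction gives all edges within a layer. For each $a<d-1$, the Gray code gives one edge $\{ap,(a+1)p\}$. Rectangles let us move $p$ along any edge of the connected graph $D^{n-1}$, so we get these edges for all $p$. Triangles then give every $\{ap,bp\}$.
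\end{proof}

\section{Controlled props}
\label{sec:control}

\begin{definition}
A \emph{$d$-crop} is a prop $\cat P$ with a homomorphism from $\Sym(D)$ to the automorphisms of the object $1$. We denote the image of $\pi$ again by $\pi$. A \emph{controlled prop} is a $d$-crop $\cat Q$ with functions $C^a\colon\cat Q(n,n)\to\cat Q(1+n,1+n)$, for $a\in D$ and $n\ge0$, that satisfy the control equations of Figure~\ref{fig:eqs}. Morphisms preserve all of this structure. The free controlled prop on a $d$-crop $\cat P$ is written $\cat{cP}$.
\end{definition}

All free objects in this article exist because the structures involved are many-sorted equational ones. The crops of~\cite{hkl} are the square $2$-crops. For a word $w=w_1\cdots w_r$ put $C^w=C^{w_1}\circ\dots\circ C^{w_r}$.

If $\cat R$ is a rig prop, then $\cat R_d$ is a controlled prop, where $C^a(f)=\id\oplus\dots\oplus f\oplus\dots\oplus\id$ has $f$ as summand number $a$. Indeed, \ax a, \ax e and \ax f follow from functoriality of $\oplus$ and Lemma~\ref{lem:kron}. Equations \ax d, \ax h and \ax i follow from naturality of its symmetry, and \ax g is an identity between permutations.

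\begin{lemma}\label{lem:derived}
In a controlled prop, for $f\colon n\to n$ and invertible $u\colon n\to n$,
\begin{align}
C^a(\id_n)&=\id_{1+n},\tag*{\ax b}\\
C^a(f+\id_m)&=C^a(f)+\id_m,\tag*{\ax c}\\
C^a(ufu^{-1})&=(\id_1+u)\,C^a(f)\,(\id_1+u)^{-1},\label{eq:conj}\\
C^{ba}(f)&=(\sigma+\id_n)\,C^{ab}(f)\,(\sigma+\id_n).\label{eq:exch}
\end{align}
The derivations use neither \ax g nor \ax i, and that of \ax b uses only \ax a, \ax d and \ax e.
\end{lemma}
\begin{proof}
The morphism $C^{d-1}(\id)$ is idempotent by \ax a and has a left inverse by \ax e, so it is the identity. Now \ax d gives \ax b. For~\eqref{eq:conj}, expand $\id_1+u$ by \ax e and cancel the factors $C^b(u)$ with $b\ne a$ using \ax f.

Choose $\pi,\rho\in\Sym(D)$ with $\pi(1)=a$ and $\rho(1)=b$. By \ax d and~\eqref{eq:conj}, conjugating $C^{11}(f)$ by $\pi+\rho+\id$ gives $C^{ab}(f)$, and conjugating it by $\rho+\pi+\id$ gives $C^{ba}(f)$. So~\eqref{eq:exch} follows from \ax h. Next, \ax a, \ax e and~\eqref{eq:exch} give
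\[
C^a(\id_1+f)=\prod_bC^{ab}(f)=(\sigma+\id_n)\Big(\prod_bC^{ba}(f)\Big)(\sigma+\id_n)
=(\sigma+\id_n)\,(\id_1+C^a(f))\,(\sigma+\id_n).
\]
Conjugate by $\id_1+\sigma_{1,n}$. The left side becomes $C^a(f+\id_1)$ by~\eqref{eq:conj}, and the right side becomes $C^a(f)+\id_1$ by naturality of $\sigma_{1,1+n}$. Iterating gives \ax c.
\end{proof}

For $d=2$, the permutation in \ax i is the identity, so \ax i follows from \ax b. Our $\cat{cP}$ therefore coincides with that of~\cite{hkl} for square $2$-crops.

\subsection{From control to permutations}

Fix a controlled prop $\cat Q$. The first goal is to make every permutation of $D^n$ act on $n$ wires.

\begin{theorem}\label{th:perm}
There is exactly one morphism of controlled props $\beta\colon\cat{Perm}_d\to\cat Q$.
\end{theorem}

A permutation $W$ of wires is a morphism of $\cat Q$, and it also acts on words by permuting positions. Equations~\eqref{eq:conj} and~\eqref{eq:exch} give
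\begin{equation}\label{eq:wires}
(W+\id)\,C^w(f)\,(W+\id)^{-1}=C^{Ww}(f)
\end{equation}
when $W$ swaps adjacent control wires, and hence for every permutation $W$ of the control wires. Write an edge of $D^n$ as $\varepsilon=W\{wa,wb\}$, and define its \emph{gate} to be $t_\varepsilon=W\,C^w(\tau_{ab})\,W^{-1}$. Two choices of $W$ differ by a permutation of the first $n-1$ wires, so $t_\varepsilon$ is well defined by~\eqref{eq:wires}. The definition and~\eqref{eq:conj} give
\begin{equation}\label{eq:edges}
W\,t_\varepsilon\,W^{-1}=t_{W\varepsilon},\qquad C^a(t_\varepsilon)=t_{a\varepsilon}.
\end{equation}

\begin{lemma}\label{lem:edges}
Edge gates are involutions and satisfy the following relations.
\begin{enumerate}[(1)]
\item If $\varepsilon$ and $\varepsilon'$ are disjoint, then $t_\varepsilon$ and $t_{\varepsilon'}$ commute.
\item If they share exactly one word, then $(t_\varepsilon t_{\varepsilon'})^3=\id$.
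\item For a triangle $p,q,r$, we have $t_{p,r}=t_{p,q}\,t_{q,r}\,t_{p,q}$.
\item For a rectangle with corners $p,q,r,s$ in cyclic order, $t_{s,r}=t_{p,s}\,t_{q,r}\,t_{p,q}\,t_{q,r}\,t_{p,s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
They are involutions because each $C^a$ is a monoid homomorphism. For the relations, use induction on $n$. If all words involved have the same letter in some position, then~\eqref{eq:edges} reduces the claim to $n-1$. If two edges are both constant in some position, with different letters there, then they are disjoint, and their gates commute by~\eqref{eq:edges} and \ax f. For $n=1$ the relations hold in $\Sym(D)$. This leaves $n=2$, with edges in both directions.

A row edge $\{a\}\times\{b,b'\}$ has gate $C^a(\tau_{bb'})$, and a column edge $\{a,a'\}\times\{b\}$ has gate $\sigma C^b(\tau_{aa'})\sigma$. Conjugation by $\sigma$ exchanges the two kinds. By \ax d and~\eqref{eq:conj}, conjugation by $\pi+\rho$ sends $t_\varepsilon$ to $t_{(\pi\times\rho)\varepsilon}$.

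(1) Edges $\{a\}\times B$ and $A\times\{b\}$ are disjoint when $a\notin A$ or $b\notin B$. The first case is an instance of \ax i, and the second is conjugate to the first by $\sigma$.

(4) We may assume $\{p,q\}=\{a\}\times B$ and $\{s,r\}=\{a'\}\times B$. Conjugation by $\tau_{aa'}+\id_1$ sends $t_{p,q}$ to $t_{s,r}$. By \ax e, the morphism $\tau_{aa'}+\id_1$ is the product of the commuting gates of the edges $\{a,a'\}\times\{b\}$. Those with $b\notin B$ commute with $t_{p,q}$ by (1), and the other two are $t_{p,s}$ and $t_{q,r}$.

(2) After conjugating by some $\pi+\rho$, the two gates are $x=t_{10,11}$ and $y=t_{01,11}$. The factor of \ax g indexed by $a<b$ is $t_{ba,bb}\,t_{ab,bb}\,t_{ba,bb}$. For $b=1$ this is $xyx$. For $b\ge2$ it commutes with $x$ and $y$ by (1). Hence
\[
y=\sigma x\sigma^{-1}=(xyx)\,x\,(xyx)=xyxyx,
\]
that is, $(xy)^3=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:perm}]
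The transpositions along $\Gamma_n$ are Coxeter generators of $\Sym(D^n)$. By Lemma~\ref{lem:edges}, the corresponding gates satisfy the Coxeter relations. So there is a homomorphism $\beta\colon\Sym(D^n)\to\cat Q(n,n)$ with $\beta((p\ q))=t_{p,q}$ for the edges of $\Gamma_n$. Relations (3) and (4) hold for transpositions as well as for gates, so Lemma~\ref{lem:gray} extends this formula to all edges.

By~\eqref{eq:edges}, $\beta$ preserves each $C^a$, and on one wire it is the given action of $\Sym(D)$. It therefore preserves $\id_1+-$ by \ax e, and $\sigma$ by \ax g. In any controlled prop,
\[
t_\varepsilon+\id_1=\sigma_{1,n}\,(\id_1+t_\varepsilon)\,\sigma_{1,n}^{-1}=\prod_a t_{\varepsilon a},
\]
so $\beta$ also preserves $-+\id_1$. It is thus a morphism of controlled props. It is unique because every morphism preserves edge gates.
\end{proof}

From now on we write $\pi$ for $\beta(\pi)$.

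\subsection{Placing a circuit on a set of values}

\begin{lemma}\label{lem:local}
For $f\colon k\to k$ and $w\in D^r$, the morphism $C^w(f)$ commutes with every permutation of $D^{r+k}$ that fixes $wD^k$ pointwise.
\end{lemma}
\begin{proof}
Let $K$ be the group of permutations that commute with $C^w(f)$ in $\cat Q$. It suffices to show that the transpositions in $K$ connect the complement of $wD^k$. The case $r=0$ is trivial.

Let $r=1$ and $w=a$. For $k=0$ use \ax d. For $k\geq1$, the group $K$ contains $\Sym(bD^k)$ for every $b\ne a$, by \ax f. Given distinct $b,b'\ne a$, it also contains $\rho=(\sigma C^1(\tau_{bb'})\sigma)+\id_{k-1}$, by \ax i. For any $p\in D^{k-1}$, conjugating the transposition $(b1p\ \ b0p)$ by $\rho$ gives $(b'1p\ \ b0p)$. This connects the layers $b$ and $b'$.

Let $r\ge2$ and $U_j=\{p\in D^{r+k}\mid p_j\ne w_j\}$ for $j\le r$. Moving control wire $j$ to the front with~\eqref{eq:wires} and applying the previous case shows that $\Sym(U_j)\subseteq K$. The sets $U_j$ meet pairwise, and their union is the complement of $wD^k$.
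\end{proof}

\begin{definition}[Placement]
Let $f\colon k\to k$, and let $\iota\colon D^k\to D^n$ be any injection. Choose $\pi\in\Sym(D^n)$ with $\pi(0^{n-k}p)=\iota(p)$ for all $p$, and put
\[
f^\iota=\pi\;C^{0^{n-k}}(f)\;\pi^{-1}\colon n\to n.
\]
By Lemma~\ref{lem:local}, this does not depend on $\pi$.
\end{definition}

\begin{lemma}\label{lem:place}
Placements have the following properties.
\begin{enumerate}[(1)]
\item The map $f\mapsto f^\iota$ is a monoid homomorphism. It sends a permutation $\rho$ to the permutation $\iota_*\rho$ that acts as $\iota\rho\iota^{-1}$ on the image of $\iota$ and trivially elsewhere.
\item We have $(f^\iota)^\kappa=f^{\kappa\iota}$, and $f^\pi=\pi f\pi^{-1}$ for a permutation $\pi$.
\item We have $C^a(f)=f^\iota$ for $\iota(p)=ap$.
\item If $\iota$ and $\kappa$ have disjoint images in $D^n$, then $f^\iota$ and $g^\kappa$ commute.
\end{enumerate}
\end{lemma}
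\begin{proof}
Parts (1) and (2) follow from the definition, since $C^0$ is a homomorphism and is preserved by $\beta$. Part (3) is \ax d. For (4), neither injection is onto. So some permutation $\pi$ satisfies $\pi\iota(p)=00\cdots0p$ and $\pi\kappa(q)=10\cdots0q$, where both prefixes are nonempty. By (2) and (3), conjugation by $\pi$ turns the two morphisms into values of $C^0$ and $C^1$, which commute by \ax f.
\end{proof}

\section{Rigs from placements}
\label{sec:rig}

\subsection{The rig prop of a controlled prop}

Placements describe direct sums inside the sets $D^n$. To extend them to all finite sets, we turn Lemma~\ref{lem:place} into a presentation.

\begin{definition}\label{def:R}
Let $\cat Q$ be a square controlled prop and $X$ a finite set. The monoid $\cat R(X)$ is generated by the group $\Sym(X)$ and by symbols $\langle f,\iota\rangle$, for $f\in\cat Q(k,k)$ and injections $\iota\colon D^k\to X$. The relations are
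\[
\langle gf,\iota\rangle=\langle g,\iota\rangle\langle f,\iota\rangle,\qquad
\langle\rho,\iota\rangle=\iota_*\rho,\qquad
\langle f^\kappa,\iota\rangle=\langle f,\iota\kappa\rangle,\qquad
\pi\langle f,\iota\rangle\pi^{-1}=\langle f,\pi\iota\rangle,
\]
for permutations $\rho,\pi$, together with commutation of symbols whose injections have disjoint images.
\end{definition}

An injection $\varphi\colon X\to Y$ induces a homomorphism $\varphi_*\colon\cat R(X)\to\cat R(Y)$, with $\varphi_*\langle f,\iota\rangle=\langle f,\varphi\iota\rangle$, and this is functorial in $\varphi$. Checking on generators shows that permutations of $X$ induce conjugations, and that injections with disjoint images induce homomorphisms with commuting images. So if $\varphi,\psi$ are the two injections into $X\sqcup Y$, then $f\oplus g=\varphi_*(f)\,\psi_*(g)$ is functorial, associative, unital, and natural with respect to bijections. This makes the monoids $\cat R([N])$ into a square prop $(\cat R,\oplus)$.

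\begin{theorem}\label{th:rep}
For every square controlled prop $\cat Q$, the prop $\cat R$ is a rig prop, and $\cat Q\cong\cat R_d$ as controlled props.
\end{theorem}
\begin{proof}
Define $\eta\colon\cat Q(n,n)\to\cat R(D^n)$ by $\eta(f)=\langle f,\id\rangle$. This homomorphism is surjective, because $\eta(\pi)=\pi$ and $\eta(f^\iota)=\langle f,\iota\rangle$. By Lemma~\ref{lem:place}, the assignments $\pi\mapsto\pi$ and $\langle f,\iota\rangle\mapsto f^\iota$ respect the relations. They define a left inverse of $\eta$, which is therefore bijective.

By Lemma~\ref{lem:place}(3), $\eta(C^a(f))=\id\oplus\dots\oplus\eta(f)\oplus\dots\oplus\id$. Then \ax e gives $\eta(\id_m+f)=D^m\times\eta(f)$, and conjugating by a symmetry gives $\eta(f+\id_m)=\eta(f)\times D^m$. So both sides of~\eqref{eq:inter} for $\eta(f)$ and $\eta(g)$ equal $\eta(f+g)$. The image of $\eta$ generates $\cat R$ as a prop. By Lemma~\ref{lem:kron}, $\cat R$ is a rig prop and $\eta(f+g)=\eta(f)\otimes\eta(g)$.
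\end{proof}

\subsection{Control is rig in every radix}

\begin{definition}[Rig completion]
The \emph{rig completion} of a $d$-crop $\cat P$ is the rig prop $\rig P$ with a universal morphism of $d$-crops $\cat P\to\rig P_d$, written $g\mapsto\bar g$.
\end{definition}

For square $2$-crops, this is the universal property of the rigged crop of~\cite{hkl}.

\begin{theorem}\label{th:main}
For every $d\ge2$ and every square $d$-crop $\cat P$, the canonical morphism $\cat{cP}\to\rig P_d$ is an isomorphism. More generally, let $E$ be a set of equations between morphisms of $\cat{cP}$. Then $\cat{cP}/E\cong(\rig P/E)_d$, where the quotients are taken as a controlled prop and as a rig prop respectively.
\end{theorem}
\begin{proof}
Put $\cat Q=\cat{cP}/E$, and let $A\colon\cat Q\to(\rig P/E)_d$ be the canonical morphism. Take $\eta\colon\cat Q\cong\cat R_d$ from Theorem~\ref{th:rep}. The composite $\cat P\to\cat Q\to\cat R_d$ induces a morphism $\rig P\to\cat R$. The two resulting morphisms $\cat{cP}\to\cat R_d$ preserve control and agree on $\cat P$, so they are equal. Thus $E$ holds in $\cat R$, and we obtain $B\colon\rig P/E\to\cat R$ with $B_dA=\eta$. Hence $A$ is injective.

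The subprop of $(\rig P,\oplus)$ generated by the morphisms $\bar g$ is a rig prop by Lemma~\ref{lem:kron}. By universality it is all of $\rig P$. So $\rig P$ is square, and each morphism $d^n\to d^n$ is a composite of permutations and morphisms $\bar g\oplus\id=C^{0\cdots0}(\bar g)$. These all come from $\cat{cP}$, the permutations by Theorem~\ref{th:perm}. Hence $A$ is surjective.
\end{proof}

\section{Independence of the equations}
\label{sec:indep}

In this section the $C^a$ are bare functions, so that functoriality counts among the equations.

\begin{theorem}\label{th:indep}
For $d\ge3$, none of the seven control equations follows from the other six. For $d=2$, a subset of the eight equations \ax a--\ax h of~\cite{hkl} implies all eight if and only if it contains \ax a, \ax d, \ax e, \ax f, \ax g and \ax h.
\end{theorem}
\begin{proof}
For $d=2$ the six equations suffice by Lemma~\ref{lem:derived}. (In~\cite{hkl}, \ax a is stated for $C^1$ only, and \ax d transfers it to $C^0$.) For each equation claimed to be necessary, we give a $d$-crop that violates it and satisfies all the others among \ax a--\ax i.

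Our models are square, and their monoids $M_n$ of morphisms $n\to n$ are trivial for $n\ge3$. To specify such a prop it is enough to give:
\begin{itemize}
\item a commutative monoid $M_0$ and a homomorphism $u=\id_1+-$ from $M_0$ to the centre of $M_1$;
\item an element $\sigma\in M_2$ with $\sigma^2=1$, and a homomorphism $r=\id_1+-$ from $M_1$ to $M_2$, such that $ru$ is trivial and $r(M_1)$ commutes with $\sigma r(M_1)\sigma$.
\end{itemize}
The tensor of $f,g\in M_1$ is then $\sigma r(f)\sigma r(g)$. Any monoid or homomorphism not mentioned below is trivial.

In the first four models $M_2$ is trivial, so only the instances of \ax a, \ax b, \ax d, \ax e and \ax f with $n=0$ need checking.

\smallskip\noindent\emph{Equation \ax a.}
Take $M_0=\mathbb Z$ and $M_1=\mathbb Z/d$, written additively. Put $C^a(0)=0$ and $C^a(k)=1$ for $k\ne0$. Then \ax e holds because $d=0$ in $M_1$, but $C^1(1)+C^1(1)\ne C^1(2)$.

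\smallskip\noindent\emph{Equation \ax d.}
Take $M_0=M_1=\mathbb Z$ and $u=\id$. Put $C^1(k)=k$ and $C^a(k)=0$ for $a\ne1$.

\smallskip\noindent\emph{Equation \ax e.}
Take the same prop, with $C^a(k)=0$ for all $a$.

\smallskip\noindent\emph{Equation \ax f.}
Let $M_0=\{1,y,z,0\}$, where every product of two elements other than $1$ is $0$. Let $N=\{1,t,0\}\cup\{y_a,z_a\mid a\in D\}$, where $y_az_b=t$ for $a\ne b$ and every other product of two elements other than $1$ is $0$. This is associative, since all triple products of such elements vanish. The group $\Sym(D)$ acts on $N$ through the indices. Let $M_1$ be $N\rtimes\Sym(D)$, with the ideal $\{0\}\times\Sym(D)$ collapsed to one element $0$ and with the evident map from $\Sym(D)$. Put $u(k)=0$ for $k\ne1$, and let $C^a$ send $1,y,z,0$ to $1,y_a,z_a,0$. Then \ax a, \ax b, \ax d and \ax e hold, but $y_0z_1=t\ne0=z_1y_0$.

\smallskip\noindent\emph{Equation \ax g.}
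Take $M_2=\{1,\sigma\}$ of order two, and let every $C^a(f)$ be an identity.

\smallskip\noindent\emph{Equation \ax h.}
Let $M_0$ be the group of complex $d$th roots of unity, $M_1=\mathrm{GL}_d(\mathbb C)$ and $M_2=\mathrm{PGL}_{d^2}(\mathbb C)$, with $u$ trivial. Interpret $\Sym(D)$, $\sigma$, $r$ and the controls $M_1\to M_2$ by the usual matrices, and put $C^a(\zeta)=\zeta I$ for $\zeta\in M_0$. Instances not involving $M_0$ hold because they hold for matrices. For $\zeta\in M_0$, equations \ax a, \ax b, \ax d and \ax f are clear, \ax e says $\zeta^d=1$, and \ax c holds because scalars vanish in $M_2$. However, for $\zeta\neq1$ the diagonal matrix $C^{11}(\zeta)$ has entries $1,\zeta$ at $00,10$, whereas its conjugate by $\sigma$ has entries $1,1$ there. They are not proportional.

\smallskip\noindent\emph{Equation \ax i, for $d\geq3$.}
Let $L$ be the free $\mathbb Z/d$-module on the set of partitions of $D^2$, and let $\omega$ be the partition into rows $\{a\}\times D$. Take $M_1=\mathbb Z/d\times\Sym(D)$ and $M_2=L\rtimes\Sym(D^2)$, with the usual permutations for $\Sym(D)$ and $\sigma$. Put
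\[
r(k,\pi)=(0,\id\times\pi),\qquad C^a(k,\pi)=(k\omega,C^a(\pi)).
\]
The permutations $C^a(\pi)$ and $\pi\times\id$ fix $\omega$, and $d\omega=0$. This gives \ax a, \ax b, \ax d, \ax e and \ax f. Equation \ax g holds in $\Sym(D^2)$, and \ax c and \ax h hold because $M_0$ is trivial. But $\sigma C^0(\tau_{12})\sigma$ moves $\omega$, so it does not commute with $C^0(1,\id)=(\omega,\id)$.
\end{proof}

Consequently Theorem~\ref{th:main} fails if any of these equations is dropped. Take for $\cat P$ the $d$-crop underlying its countermodel. The weakened free construction on $\cat P$ maps onto the countermodel, so it violates an equation that holds in $\rig P_d$.

\begin{remark}
For $d=2$, equation \ax d just defines $C^0$, which leaves five equations on a single operator. If $\cat P$ is a groupoid, then \ax f can be dropped too. Indeed, \ax b is derivable without it, so all controlled circuits are invertible. Expanding $\id_1+fg$ in two ways gives
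\[
C^0(f)\,C^0(g)\,C^1(f)\,C^1(g)=C^0(f)\,C^1(f)\,C^0(g)\,C^1(g),
\]
and the outer factors cancel. So for reversible and unitary binary circuits, \ax a, \ax e, \ax g and \ax h suffice.
\end{remark}

\section{Changing the number of wires}
\label{sec:width}

\subsection{No equations suffice}

One would like to delete the word `square' from Theorem~\ref{th:main}, perhaps at the cost of more equations. To rule this out we allow a more generous language than control. For parallel morphisms $f_a\colon m\to n$ of $\cat R_d$, their \emph{multiplexer} is
\[
[f_0,\dots,f_{d-1}]=f_0\oplus\dots\oplus f_{d-1}\colon 1+m\to1+n.
\]
Consider terms built from typed variables, the operations of a $d$-crop, and multiplexers. Call an equation between such terms \emph{valid} if it holds in $\cat R_d$ for every rig prop $\cat R$.

\begin{theorem}\label{th:nogo}
For every $d\ge2$ there are a finitely presented $d$-crop $\cat P$ and two controlled circuits over $\cat P$ that are equal in $\rig P_d$, but whose equality does not follow from the relations of $\cat P$ together with all valid equations.
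\end{theorem}
\begin{proof}
Let $\cat P$ be the $d$-crop with generators
\[
u\colon1\to2,\qquad v\colon3\to2,\qquad v'\colon2\to1,\qquad h,h'\colon3\to3
\]
and the one relation $\ell=\ell'$, where $\ell=h(\id_1+u)$ and $\ell'=h'(\id_1+u)$.

Cut $D^4$ into blocks $B_0,\dots,B_{d^2-1}$ of $d^2$ consecutive words. The circuit $\Delta\colon4\to4$ consists of three placements along increasing injections: first $(\id_1+u)v$ on $B_0\cup\dots\cup B_{d-1}$, then $uv'$ on $B_d$, and then $h$ on $B_1\cup\dots\cup B_d$. Define $\Delta'$ in the same way with $h'$. In any rig prop,
\begin{equation}\label{eq:delta}
\Delta=\big((u\oplus h\,u^{\oplus d})\,(v\oplus v')\big)\oplus\id_{d^4-d^3-d^2},
\end{equation}
and likewise for $\Delta'$. Since $h\,u^{\oplus d}=\ell$, the two are equal in $\rig P$. We construct a model of the valid equations in which $\ell=\ell'$ but $\Delta\ne\Delta'$.

\emph{A unique diagram.}
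Let $\cat F$ be the free rig prop on $u\colon d\to d^2$, $v\colon d^3\to d^2$, $v'\colon d^2\to d$ and $h,h'\colon d^3\to d^3$. By Lemma~\ref{lem:kron}, it is the free prop on these generators modulo their interchange relations. Morphisms of a free prop are acyclic string diagrams up to isomorphism~\cite{js}. We call their strings \emph{strands}, to distinguish them from circuit wires.

The diagram $G$ of~\eqref{eq:delta} has one box each of $v,v',h$, and $d+1$ boxes $u_0,\dots,u_d$ labelled $u$. The box $v$ feeds $u_0,\dots,u_{d-1}$, the box $v'$ feeds $u_d$, and $u_1,\dots,u_d$ feed $h$. Either side of the interchange relation for two distinct generators contains at least two copies of each. For a generator with itself, either side contains at least $d+d^2$ copies. So no relation applies to $G$, and $G$ is the only diagram that represents $\Delta$ in $\cat F$. In particular $\Delta\ne\Delta'$ in $\cat F$.

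\emph{The model.}
Let $\cat T\subseteq\cat F_d$ be the closure of the generators and permutations under composition and multiplexers. It is a subprop, since $\id_1+f=[f,\dots,f]$. Let $\sim$ be the least equivalence relation on $\cat T$ that relates $\ell$ to $\ell'$ and respects composition and multiplexers. It respects $+$ for the same reason. So $\cat T/{\sim}$ satisfies all valid equations and the relation of $\cat P$. It remains to show that $\Delta$ is alone in its class.

Suppose not. Then there is a sequence $t_0,\dots,t_k=\Delta$ in $\cat T$ with $t_0\in\{\ell,\ell'\}$, where each $t_{j+1}$ is either a composite $g\,t_j\,g'$ or a multiplexer with $t_j$ as a designated argument. Choose terms for the other morphisms of $\cat T$ that occur. This gives nested diagrams for the $t_j$, the last of which must be $G$. As $G$ has no box $h'$, we have $t_0=\ell$.

Let $t_j$ be the first endomorphism in the sequence. Since $\ell$ is not an endomorphism, and neither is a multiplexer of non-endomorphisms, $t_j$ is a composite with a non-endomorphism as a factor. Call a strand \emph{idle} if it runs from an input to an output without meeting a box. By induction on terms, the diagram of a non-endomorphism of $\cat T$ has no idle strand: in a composite some factor is a non-endomorphism, and in a multiplexer all arguments are. So the diagram of $t_j$ has no idle strand.

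Let $A$ be its set of boxes, regarded as boxes of $G$. The later steps never connect an output of $t_j$ to an input of $t_j$. So the input strands of $t_j$ correspond exactly to the input ports in $A$ that are not fed from $A$ in $G$. The set $A$ contains $h,u_1,\dots,u_d$. Let $\alpha,\gamma,\gamma'\in\{0,1\}$ record whether it contains $u_0,v,v'$. Since $t_j$ has as many output as input strands,
\[
(d^2-d)\,(d+\alpha-d\gamma-\gamma')=0.
\]
This forces $\gamma=1$ and $\alpha=\gamma'$. Hence $t_j$ has $d^3+d$ or $d^3+d^2$ input strands. Both numbers lie strictly between $d^3$ and $d^4$, which contradicts $t_j\in\cat F_d$.
\end{proof}

\subsection{Ancillas}

The obstruction is that a circuit cannot single out a set of values whose size is not a power of $d$. Ancillas supply the missing projections.

\begin{definition}
A controlled prop \emph{with ancillas} is a controlled prop, not assumed square, with morphisms $\ket\colon0\to1$ and $\bra\colon1\to0$ that satisfy \ax j, \ax k and \ax l. Its morphisms must preserve $\ket$ and $\bra$. A rig prop is \emph{pointed} if the object $0$ is both initial and terminal.
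\end{definition}

In a pointed rig prop, for $M\le N$, put
\[
\inj=\id_M\oplus(0\to N-M)\colon M\to N,\qquad \pr=\id_M\oplus(N-M\to0)\colon N\to M.
\]
Taking $\ket=\inj\colon1\to d$ and $\bra=\pr\colon d\to1$ equips $\cat R_d$ with ancillas. The three equations hold by uniqueness of maps to and from $0$.

\begin{theorem}\label{th:equiv}
For every $d\ge2$, the functor $\cat R\mapsto\cat R_d$ is an equivalence from the category of pointed rig props to the category of controlled props with ancillas. In particular, for every $d$-crop $\cat P$, the free controlled prop with ancillas on $\cat P$ is isomorphic to $\rig P{}^{\,0}_d$, where $\rig P{}^{\,0}$ is the free pointed rig prop on $\cat P$.
\end{theorem}

Since $\rig P$ maps to $\rig P{}^{\,0}$, every equality of controlled circuits that holds in $\rig P$ can be proved with ancillas, including the one in Theorem~\ref{th:nogo}.

The proof takes the rest of this section. Fix a controlled prop with ancillas $\cat Q$. Apply Theorem~\ref{th:rep} to its endomorphisms to get a rig prop $\cat R$, and identify $\cat Q(n,n)$ with $\cat R(D^n)$. Let $z=\bra\,\tau_{01}\,\ket\colon0\to0$. For finite sets $V\subseteq U$, let $Z_V\in\cat R(U)$ be the direct sum with $z$ at each point of $V$ and the identity elsewhere.

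\begin{lemma}\label{lem:zero}
The scalar $z$ behaves as zero, in the following sense.
\begin{enumerate}[(1)]
\item For $f\in\cat R(D^n)$ we have $fZ_{D^n}=Z_{D^n}=Z_{D^n}f$. Also $Z_VZ_{V'}=Z_{V\cup V'}$.
\item If $|V|\ge d$ and a permutation $\pi$ moves only points of $V$, then $\pi Z_V=Z_V=Z_V\pi$.
\item We have $\ket\bra=Z_{D\setminus\{0\}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Equations \ax e, \ax f and \ax l give $(\bra+\id_n)\,C^0(f)=\bra+f$. With \ax d and \ax k,
\begin{align*}
z+f&=(\bra+\id_n)\,C^0(f)\,(\tau_{01}+\id_n)\,(\ket+\id_n)\\
&=(\bra+\id_n)\,(\tau_{01}+\id_n)\,C^1(f)\,(\ket+\id_n)=z+\id_n.
\end{align*}
Since $Z_{D^n}=z+\id_n$, this is the first claim. Taking $f=z$ gives $z^2=z$, and hence the second.

(2) A transposition of $V$ is supported in a $d$-element subset $V'\subseteq V$. It is absorbed by $Z_{V'}$, by (1) with $n=1$, and hence by $Z_V$.

(3) Let $L=(D\setminus\{0\})\times D$ and $L'=D\times(D\setminus\{0\})$. Then $Z_L=\prod_{a\ne0}C^a(Z_D)$ is absorbed by $\ket+\id_1$ and by $\bra+\id_1$. The set $L\cup L'$ has $d^2-1\ge d$ points, and contains all those moved by $\sigma$. So (2) gives $Z_L\sigma Z_L=Z_{L\cup L'}\,\sigma=Z_LZ_{L'}$. Therefore
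\begin{align*}
\ket\bra&=(\bra+\id_1)\,\sigma\,(\ket+\id_1)=(\bra+\id_1)\,Z_L\sigma Z_L\,(\ket+\id_1)\\
&=(\bra+\id_1)\,Z_{L'}\,(\ket+\id_1).
\end{align*}
As $Z_{L'}=\id_1+Z_{D\setminus\{0\}}$, the claim follows from \ax j.
\end{proof}

\subsection{Adjoining a zero object}

We now represent morphisms between different sets by endomorphisms padded with zeros. This is a form of idempotent splitting; compare also the constructions in~\cite{hk} that make a monoidal unit initial or terminal.

For finite sets $X,Y\subseteq U$, put $\Pi_X=Z_{U\setminus X}$ and $H_U(X,Y)=\Pi_Y\,\cat R(U)\,\Pi_X$. For an injection $\varphi\colon U\to U'$, put
\[
\pad_\varphi(f)=\varphi_*(f)\,Z_{U'\setminus\varphi U}.
\]
Padding preserves products, is functorial in $\varphi$, and sends $\Pi_X$ to $\Pi_{\varphi X}$. Define
\[
\cat S(X,Y)=\varinjlim_{U\supseteq X\cup Y}H_U(X,Y),
\]
a directed colimit along padding by inclusions, and write $[f]$ for the class of $f$. Multiplication in a common $\cat R(U)$ makes $\cat S$ a category, with identities $[\Pi_X]$.

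\begin{proposition}\label{prop:S}
The category $\cat S$ restricts on the objects $[N]$ to a pointed rig prop, and $f\mapsto[f]$ is a morphism of rig props $\cat R\to\cat S$.
\end{proposition}
\begin{proof}
\emph{Bijections.}
Given a bijection $b\colon X\to Y$, choose $U\supseteq X\cup Y$ with $|U\setminus X|\ge d$, extend $b$ to a permutation $\pi$ of $U$, and put $[b]=[\pi\Pi_X]=[\Pi_Y\pi]$. By Lemma~\ref{lem:zero}(2) this does not depend on $\pi$. It is unchanged by enlarging $U$, and is functorial in $b$. For $f\in H_U(X,Y)$ and any injection $\varphi\colon U\to U'$, we have
\begin{equation}\label{eq:transport}
[\pad_\varphi f]\circ[\varphi|_X]=[\varphi|_Y]\circ[f]\quad\text{in }\cat S(X,\varphi Y).
\end{equation}
To see this, pad everything into a large set containing $U\cup U'$, and extend $\varphi$ to a permutation $\pi$ of it. There $\pad_\varphi f$ becomes $\pi f\pi^{-1}$, and both sides are $[\pi f]$.

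\emph{Sums.}
For $f\in H_U(X,Y)$ and $g\in H_{U'}(X',Y')$, the sum $f\oplus g$ lies in $H_{U\sqcup U'}(X\sqcup X',Y\sqcup Y')$. This operation commutes with padding and products, so it defines a bifunctor on $\cat S$. On bijections it is disjoint union. The associators, unitors and symmetries of $\sqcup$ are natural in $\cat S$, by~\eqref{eq:transport} applied to the corresponding bijections of ambient sets. They are coherent because they are coherent as bijections. Identifying $[M]\sqcup[N]$ with $[M+N]$, we obtain a prop. The maps $\cat R(X)=H_X(X,X)\to\cat S(X,X)$ form a prop morphism.

\emph{Zero.}
If $|U|$ is a power of $d$, then $H_U(\emptyset,X)=\{Z_U\}=H_U(X,\emptyset)$ by Lemma~\ref{lem:zero}(1). Such $U$ are cofinal, so $\emptyset$ is a zero object.

\emph{Products.}
The class of $f\in H_U(X,Y)$ factors as
\[
X\xrightarrow{[\Pi_X]}U\xrightarrow{[f]}U\xrightarrow{[\Pi_Y]}Y.
\]
Up to bijections, the outer factors are sums of an identity and a map from or to $\emptyset$. So $\cat S$ is generated as a prop by the image of $\cat R$ and the maps from and to $\emptyset$. Morphisms coming from $\cat R$ interchange with each other. A map from or to $\emptyset$ interchanges with everything, since both sides of~\eqref{eq:inter} then have empty domain or empty codomain. Now apply Lemma~\ref{lem:kron}.
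\end{proof}

\subsection{Control with ancillas is rig with zero}

\begin{lemma}\label{lem:surj}
We have $\cat Q\cong\cat S_d$ as controlled props with ancillas.
\end{lemma}
\begin{proof}
For $m\le N$, put $s_m^N=\ket+\dots+\ket+\id_m\colon m\to N$ and $e^N_m=\bra+\dots+\bra+\id_m\colon N\to m$. Then $e^N_ms^N_m=\id_m$ by \ax j. By \ax e and Lemma~\ref{lem:zero}, padding $f\in\cat Q(N,N)$ along $D^N\subseteq D^{N+1}$ gives
\[
(Z_{D\setminus\{0\}}+\id_N)\,(\id_1+f)=\ket\bra+f=s_N^{N+1}\,f\,e_N^{N+1}.
\]
In particular $\Pi_{D^m}=s^N_me^N_m$ in $\cat R(D^N)$. So for $N\ge m,n$, the map $g\mapsto s_n^N\,g\,e_m^N$ is a bijection $\cat Q(m,n)\to H_{D^N}(D^m,D^n)$, with inverse $f\mapsto e_n^N\,f\,s_m^N$. These bijections respect padding, identities and composition. They define a functor $\Phi\colon\cat Q\to\cat S_d$.

To see that $\Phi$ is full, take $f\in H_U(D^m,D^n)$ and choose an injection $\varphi\colon U\to D^N$ that fixes $D^m\cup D^n$ pointwise. By~\eqref{eq:transport}, $[f]=[\pad_\varphi f]$, which is in the image of $\Phi$. To see that $\Phi$ is faithful, suppose that two elements of $H_{D^N}(D^m,D^n)$ become equal after padding to some $U\supseteq D^N$. Pad further along an injection $U\to D^{N'}$ that fixes $D^N$ pointwise. They are then equal in $H_{D^{N'}}(D^m,D^n)$, so they come from the same morphism of $\cat Q$.

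On endomorphisms, $\Phi$ agrees with the morphism $\cat R\to\cat S$. So it preserves control, permutations, and tensors of endomorphisms. By construction $\Phi(\ket+\id_n)=\inj$ and $\Phi(\bra+\id_n)=\pr$, so it also preserves the ancillas. Thus $\Phi(g+\id_k)=\Phi(g)\otimes\id$ holds when $g$ is an endomorphism, $\ket+\id_n$ or $\bra+\id_n$. Every $g\colon m\to n$ is a composite of these, namely $g=e_n^N\,(s_n^N\,g\,e_m^N)\,s_m^N$. So the equation holds for all $g$. Since $\Phi$ preserves symmetries, it preserves all tensors.
\end{proof}

\begin{lemma}\label{lem:ff}
Let $\cat A$ and $\cat B$ be pointed rig props. Every morphism $F\colon\cat A_d\to\cat B_d$ of controlled props with ancillas extends uniquely to a morphism $\cat A\to\cat B$ of rig props.
\end{lemma}
\begin{proof}
For $f\colon M\to M'$ in $\cat A$, choose $d^n\ge M,M'$ and put $\hat f=\inj\circ f\circ\pr\colon d^n\to d^n$. Then $f=\pr\circ\hat f\circ\inj$. Every prop morphism preserves $\inj$ and $\pr$, so an extension must be given by
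\[
G(f)=\pr\circ F(\hat f)\circ\inj.
\]
Between powers of $d$, the maps $\inj$ and $\pr$ are built from ancillas, so $F$ preserves them. Hence this formula does not depend on $n$, and $G$ extends $F$.

The morphism $F$ preserves permutations by Theorem~\ref{th:perm}, and therefore placements. It also preserves $z$, which in a pointed rig prop is the composite $1\to0\to1$. So it preserves each projection $\inj\circ\pr=\id_M\oplus z\oplus\dots\oplus z$ on $d^n$, this being a product of placements of $z$. For composable $f$ and $g$ it follows that
\[
G(g)\,G(f)=\pr\circ F(\hat g\circ\inj\circ\pr\circ\hat f)\circ\inj=G(gf).
\]
If $f$ is a permutation, an $\inj$ or a $\pr$, then $\hat f$ is a composite of permutations and projections, so $G$ preserves $f$. Finally, for any $f$ and $g$,
\[
f\oplus g=\big(\pr\oplus\pr\oplus(K\to0)\big)\;C^0(\hat f)\,C^1(\hat g)\;\big(\inj\oplus\inj\oplus(0\to K)\big),
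\]
where $K=(d-2)d^n$. Each outer factor is a composite of a permutation with a single $\pr$ or $\inj$, so $G$ preserves it. Applying $G$ therefore gives $G(f\oplus g)=G(f)\oplus G(g)$. By Lemma~\ref{lem:kron}, $G$ is a morphism of rig props.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
The functor is essentially surjective by Lemma~\ref{lem:surj} and fully faithful by Lemma~\ref{lem:ff}. It therefore carries the universal property of $\rig P{}^{\,0}$ to that of the free controlled prop with ancillas on $\cat P$.
\end{proof}

\section{Applications}
\label{sec:apps}

\subsection{Many-valued reversible circuits}

Theorem~\ref{th:perm} says that $\cat{Perm}_d$ is the initial controlled prop. In terms of circuits, this reads as follows.

\begin{corollary}
Circuits of multiply controlled one-wire permutations compute every permutation of $D^n$. Two such circuits compute the same permutation if and only if their equality follows from the control equations and the multiplication table of $\Sym(D)$.
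\end{corollary}

For $d=2$, complete rule sets were given in~\cite{fl,hkl}.

\subsection{Partial and irreversible circuits}

\begin{corollary}
The initial controlled prop with ancillas is the prop of partial injections $D^m\rightharpoonup D^n$. Adding a discard gate $t\colon1\to0$, with $t\pi=t$ for $\pi\in\Sym(D)$ and $t\circ\ket=\id_0$, gives the prop of all partial functions $D^m\rightharpoonup D^n$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:equiv}, it suffices to identify the pointed rig props with the same presentations. They map to partial injections and partial functions respectively, with $t$ sent to the total map $[d]\to[1]$.

In the first, every morphism has the form $\pi\,(\id_k\oplus(M\to0)\oplus(0\to N))\,\rho$ for permutations $\pi,\rho$. Every partial injection is denoted by such a morphism, and determines it, because maps to and from $0$ absorb permutations.

In the second, put $\mu=t\circ\inj\colon2\to1$. This operation is commutative, has unit $0\to1$, and interchanges with itself. By the Eckmann--Hilton argument it is associative. Write $\mu_k\colon k\to1$ for its iterates. Precomposing the interchange law for $t$ and $\mu_d$ with the diagonal injection $D\to D^2$ gives $t=\mu_d$. So every morphism has the form $(\mu_{k_1}\oplus\dots\oplus\mu_{k_N}\oplus(k\to0))\,\rho$, as these forms include the generators and are closed under $\circ$ and $\oplus$. Every partial function is denoted by such a morphism, and determines it by commutativity.
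\end{proof}

For $d=2$, the first of these props is the category $\cat{TOF}$, which Cockett and Comfort~\cite{tof} presented using the Toffoli gate.

\section{Conclusion}
\label{sec:conclusion}

The following questions are not settled here.
\begin{itemize}
\item The countermodels of Section~\ref{sec:indep} are trivial from three wires on, which cannot happen in a nontrivial prop with ancillas. Do the control equations remain independent once the ancilla equations are added?
\item Theorem~\ref{th:nogo} excludes equations, but not conditional rules. Is there a finite list of conditional rule schemes that is sound and complete for $\rig P$, for all $\cat P$?
\item Circuits for isometries allocate wires but never release them. Does Theorem~\ref{th:equiv} have an analogue for such circuits, with $0$ initial but not terminal?
\end{itemize}

\end{document}
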